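\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\parskip 4pt
\baselineskip 16pt

\title[A three-parameter family of homogeneous discrete equations]
{A three-parameter family of homogeneous discrete equations with the Laurent property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the Gale-Robinson recurrence of every type $(N,a,c)$ by a linear combination of sums over lattice paths, and prove that the resulting equation has the Laurent property. The case $(a,c)=(1,2)$ gives the theorems of Svinin for odd $N$ and of Tang for even $N$. For the whole family we also give a Lax pair and show that the terms are irreducible, pairwise coprime and of quadratically growing degree. An explicit invariant proves Svinin's two conjectures about inclusions.
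\end{abstract}

\maketitle

\section*{Introduction}

This paper is about recurrences
\begin{equation}
t_nt_{n+N}=L\left(t_{n+1},\ldots,t_{n+N-1}\right),
\label{general}
\end{equation}
in which $L$ is a Laurent polynomial that may depend polynomially on some parameters.
\begin{definition}
Recurrence (\ref{general}) has the Laurent property if every $t_n$, $n\in\mathbb Z$, is a Laurent polynomial in $t_0,\ldots,t_{N-1}$ whose coefficients are integer polynomials in the parameters.
\end{definition}
The standard examples are the Gale-Robinson recurrences \cite{Gale}
\begin{equation}
t_nt_{n+N}=\alpha t_{n+a}t_{n+N-a}+\beta t_{n+c}t_{n+N-c},\qquad 1\leq a<c\leq N/2,
\label{GR}
\end{equation}
whose Laurent property is due to Fomin and Zelevinsky \cite{Fomin}. The types $(N,a,c)=(4,1,2)$ and $(5,1,2)$ are Somos-4 and Somos-5. Many other examples come from Laurent phenomenon algebras \cite{Alman}, \cite{Lam}.

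In \cite{Svinin1}, Svinin introduced recurrences $R_N$, $N\geq4$, which add further terms, each with its own parameter, to the recurrence of type $(N,1,2)$. He proved the Laurent property for odd $N$ by the continued fraction method of Hone, Roberts and Vanhaecke \cite{Hone1}, and later constructed invariants \cite{Svinin2}. Tang \cite{Tang} then settled the case of even $N$ by exhibiting a seed of period one in a Laurent phenomenon algebra. All these results concern the single pair $(a,c)=(1,2)$.

We show that such an extension exists for every type $(N,a,c)$. Put
\[
\rho_m=\frac{t_{m+a}t_{m+c}}{t_mt_{m+a+c}}.
\]
For $p,q\geq1$, a \emph{path of type $(p,q)$ from $n$} is a sequence $n=m_0<m_1<\cdots<m_{p+q-2}$ in which $p-1$ of the steps $m_{i+1}-m_i$ equal $a$ and the other $q-1$ equal $c$. Summing over these paths, define
\begin{equation}
Z_{p,q}(n)=t_nt_{n+pa+qc}\sum_{\text{paths}}\rho_{m_0}\rho_{m_1}\cdots\rho_{m_{p+q-2}}.
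\label{Z}
\end{equation}
The equation that we study, and denote by $R_{N,a,c}$, is
\begin{equation}
t_nt_{n+N}=\alpha t_{n+a}t_{n+N-a}+\beta t_{n+c}t_{n+N-c}+\sum_{(p,q)\in\Omega}\gamma_{p,q}Z_{p,q}(n),
\label{R}
\end{equation}
where $\Omega=\{(p,q): p,q\geq2,\; pa+qc=N\}$ and the $\gamma_{p,q}$ are arbitrary. The prefactor in (\ref{Z}) cancels against the first and the last $\rho$, so (\ref{R}) has the form (\ref{general}). For fixed coprime $a$ and $c$, there are $N/(ac)+O(1)$ new parameters.

For illustration, here are $R_{8,1,3}$ and $R_{10,2,3}$:
\begin{align*}
t_nt_{n+8}&=\alpha t_{n+1}t_{n+7}+\beta t_{n+3}t_{n+5}+\gamma_{2,2}\frac{t_{n+1}t_{n+5}t_{n+6}+t_{n+2}t_{n+3}t_{n+7}}{t_{n+4}},\\
t_nt_{n+10}&=\alpha t_{n+2}t_{n+8}+\beta t_{n+3}t_{n+7}+\gamma_{2,2}\frac{t_{n+2}t_{n+6}t_{n+7}+t_{n+3}t_{n+4}t_{n+8}}{t_{n+5}}.
\end{align*}
Setting all $\gamma_{p,q}=0$ in (\ref{R}) gives back (\ref{GR}). The next two statements record the other elementary properties of the family.
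\begin{proposition}\label{reduction}
For every $N\geq4$, the recurrence $R_{N,1,2}$ is Svinin's recurrence $R_N$.
\end{proposition}
\begin{proposition}\label{symmetry}
If $(t_n)$ solves $R_{N,a,c}$, then so do $(t_{-n})$ and $(\lambda\mu^nt_n)$, for any nonzero constants $\lambda$ and $\mu$.
\end{proposition}

Our main result is the following.
\begin{theorem}\label{main}
Every recurrence $R_{N,a,c}$ has the Laurent property: for all $n\in\mathbb Z$,
\[
t_n\in\mathcal L=\mathbb Z[t_0^{\pm1},\ldots,t_{N-1}^{\pm1};\alpha,\beta,\gamma_{p,q}].
\]
Moreover, the terms $t_n$ with $n\notin\{0,\ldots,N-1\}$ are irreducible and pairwise coprime in $\mathcal L$.
\end{theorem}
The proof is self-contained, and it also applies to a family of equations on the lattice $\mathbb Z^2$. We prove two further theorems.
\begin{theorem}\label{growth}
All exponents in the Laurent polynomial $t_n$ are $O(n^2)$ in absolute value, so $R_{N,a,c}$ has zero algebraic entropy. The order $n^2$ is attained: the degree of $t_n$ in $\alpha$ is at least $n^2/(2a(N-a))-O(|n|)$.
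\end{theorem}
\begin{theorem}\label{inclusion}
Every solution of $R_{N,1,c}$ with nonzero terms solves $R_{N+c-1,1,c}$ with suitable coefficients. In particular, every such solution of $R_N$ solves $R_{N+1}$.
\end{theorem}
The last sentence is the content of the two conjectures in \cite[Section 5.4]{Svinin1}. For $N=4$ it is the known passage from Somos-4 to Somos-5 \cite{Hone2}.

Several ideas below come from earlier work. For $(a,c)=(1,2)$, Lemma \ref{LR} amounts to the recurrences for Svinin's discrete polynomials \cite{Svinin1}, and Lemma \ref{poles} to a residue formula of Tang \cite{Tang}. Discrete polynomials attached to the Bogoyavlenskii lattices, and difference equations built from them, were studied in \cite{Svinin3} from the viewpoint of integrability. Proving Laurentness and coprimeness in one induction goes back to the first proofs for Somos sequences \cite{Gale}. The irreducibility argument, which compares two consecutive sets of initial values, follows \cite{Kanki}, \cite{Mase}.

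Section \ref{sec1} collects the properties of $Z_{p,q}(n)$ and proves the two propositions. Section \ref{sec2} gives a Lax pair and an invariant, from which Theorem \ref{inclusion} follows. Theorems \ref{main} and \ref{growth} are proved in Section \ref{sec3}. Section \ref{sec4} lists some integer sequences, and Section \ref{sec5} contains remarks and a conjecture.

\section{Discrete Laurent polynomials $Z_{p,q}(n)$}\label{sec1}

\subsection{Recurrence relations}

It costs nothing to let the indices run over an arbitrary additive subgroup $\Gamma$ of $\mathbb R$, with $a,c,N\in\Gamma$ and $0<a<c\leq N/2$. The main case is $\Gamma=\mathbb Z$. Note that $N>a+c$. In this section the $t_m$ are independent variables, subject to no equation.

We call $s=n+pa+qc$ the \emph{end} of $Z_{p,q}(n)$. Every path in (\ref{Z}) has last point $s-a-c$, and $Z_{p,q}(n)$ involves only the $t_m$ with $n+a\leq m\leq s-a$. We put $Z_{p,0}=Z_{0,q}=0$. Along a run of equal steps the product of the $\rho$'s telescopes, which gives
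\begin{equation}
Z_{p,1}(n)=t_{n+c}t_{n+pa},\qquad Z_{1,q}(n)=t_{n+a}t_{n+qc}.
\label{Z1}
\end{equation}
For $q=2$, a path is determined by the position of its only step $c$. Telescoping before and after this step, we get
\begin{equation}
Z_{p,2}(n)=t_{n+c}t_{n+pa+c}\sum_{i=1}^pu_{n+ia},\qquad\text{where}\quad u_m=\frac{t_mt_{m+2c-a}}{t_{m+c-a}t_{m+c}}.
\label{Z2}
\end{equation}

\begin{lemma}\label{LR}
Let $p,q\geq1$, $(p,q)\neq(1,1)$ and $s=n+pa+qc$. Then
\begin{align}
t_{n+a+c}Z_{p,q}(n)&=t_{n+c}Z_{p-1,q}(n+a)+t_{n+a}Z_{p,q-1}(n+c),\label{left}\\
t_{s-a-c}Z_{p,q}(n)&=t_{s-c}Z_{p-1,q}(n)+t_{s-a}Z_{p,q-1}(n).\label{right}
\end{align}
\end{lemma}
\begin{proof}
Sorting the paths by their first step gives
\[
\frac{Z_{p,q}(n)}{t_nt_s}=\rho_n\left(\frac{Z_{p-1,q}(n+a)}{t_{n+a}t_s}+\frac{Z_{p,q-1}(n+c)}{t_{n+c}t_s}\right),
\]
which is (\ref{left}). Sorting them by their last step gives (\ref{right}).
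\end{proof}

From now on $L(n)$ denotes the right-hand side of (\ref{R}), and sums containing $\gamma_{p,q}$ run over $\Omega$. Put
\begin{align*}
U(n)&=\beta t_{n+c}t_{n+N-a-c}+\sum\gamma_{p,q}Z_{p-1,q}(n),\\
V(n)&=\alpha t_{n+a}t_{n+N-a-c}+\sum\gamma_{p,q}Z_{p,q-1}(n).
\end{align*}
The path sums in $U(n)$ have end $n+N-a$, and those in $V(n)$ have end $n+N-c$. In both cases, all the indices that occur lie strictly between $n$ and this end.
\begin{lemma}\label{LUV}
We have the identities
\begin{align}
t_{n+a+c}L(n)&=t_{n+c}U(n+a)+t_{n+a}V(n+c),\label{I}\\
t_{n+N-a-c}L(n)&=t_{n+N-c}U(n)+t_{n+N-a}V(n).\label{II}
\end{align}
\end{lemma}
\begin{proof}
The coefficients of $\gamma_{p,q}$ agree by Lemma \ref{LR}. The coefficients of $\alpha$, and those of $\beta$, are the same monomials on the two sides.
\end{proof}

\subsection{Proofs of Propositions \ref{reduction} and \ref{symmetry}}

Let $(a,c)=(1,2)$, so that $u_n=t_nt_{n+3}/(t_{n+1}t_{n+2})$. The polynomials $T^k_l(n)$ of \cite{Svinin1} are determined by $T^0_l=1$, by $T^k_{k-1}=0$ for $k\geq1$, and by
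\[
T^k_l(n)=T^k_{l-1}(n+1)+u_nT^{k-1}_{l-1}(n+2),\qquad l\geq k\geq1.
\]
With $g=\lfloor N/2\rfloor-1$, the recurrence $R_N$ of \cite[Section 5.3]{Svinin1} reads
\[
t_nt_{n+N}=\alpha_gt_{n+1}t_{n+N-1}+t_{n+2}t_{n+N-2}\sum_{j=0}^{g-1}\alpha_jT^j_{N-j-3}(n+1).
\]
Put $\hat Z_{p,q}(n)=Z_{p,q}(n)/(t_{n+2}t_{n+p+2q-2})$. Then $\hat Z_{p,1}=1$, $\hat Z_{0,q}=0$, and (\ref{left}) becomes
\[
\hat Z_{p,q}(n)=\hat Z_{p-1,q}(n+1)+u_{n+1}\hat Z_{p,q-1}(n+2).
\]
Hence $\hat Z_{p,q}(n)=T^{q-1}_{p+q-2}(n+1)$. So $R_N$ is (\ref{R}) with $\alpha=\alpha_g$, $\beta=\alpha_0$ and $\gamma_{N-2j-2,j+1}=\alpha_j$ for $1\leq j\leq g-1$. These pairs exhaust $\Omega$, and Proposition \ref{reduction} follows.

Now let $a,c$ be arbitrary. The substitution $t_m\mapsto t_{-m}$ sends $\rho_m$ to $\rho_{-m-a-c}$. Reading the paths backwards, we see that it sends $L(n)$ to $L(-n-N)$. The substitution $t_m\mapsto\lambda\mu^mt_m$ fixes every $\rho_m$, and therefore fixes $L(n)/(t_nt_{n+N})$. This proves Proposition \ref{symmetry}.

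\subsection{Denominators}

The pole of a path sum at $t_v=0$ is controlled by the binomial
\[
D_v=t_{v+a}t_{v-c}t_{v+c-a}+t_{v+c}t_{v-a}t_{v+a-c}.
\]
\begin{lemma}\label{poles}
Let $v\in\Gamma$, and let $s$ be the end of $Z_{p,q}(n)$. Then
\[
Z_{p,q}(n)=X+Y\,\frac{D_v}{t_v},
\]
where $X$ and $Y$ are integer Laurent polynomials in the $t_m$, $n+a\leq m\leq s-a$, with no negative power of $t_v$. One can take $Y=0$ unless $n+a+c\leq v\leq s-a-c$.
\end{lemma}
\begin{proof}
The variable $t_v$ occurs only in the denominators of $\rho_{v-a-c}$ and $\rho_v$ and in the numerators of $\rho_{v-c}$ and $\rho_{v-a}$. A path visits each of these four points at most once.

Suppose that it visits $v-a-c$. Then either its next point is $v-c$ or $v-a$, or this is its last point and the prefactor $t_s$ is $t_v$. Similarly, if it visits $v$, then either its preceding point is $v-c$ or $v-a$, or this is its first point and the prefactor $t_n$ is $t_v$. Thus each $t_v$ in a denominator is matched with a $t_v$ in a numerator. The total exponent can be negative only if two denominators are matched with the same numerator, that is, only if the path has three consecutive points
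\[
v-a-c,\; v-c,\; v\qquad\text{or}\qquad v-a-c,\; v-a,\; v.
\]
This requires $n+a+c\leq v\leq s-a-c$.

Exchanging the middle point splits the paths of this kind into pairs. Each pair contributes a Laurent monomial free of $t_v$, multiplied by
\[
\rho_{v-a-c}\left(\rho_{v-c}+\rho_{v-a}\right)\rho_v=\frac{1}{t_{v-a-c}t_{v+a+c}}\cdot\frac{D_v}{t_v}.
\]
These pairs give $YD_v/t_v$, and the other paths give $X$.
\end{proof}

\section{Lax representation and an invariant}\label{sec2}

In this section $\Gamma=\mathbb Z$, and $(t_n)$ is a sequence of nonzero elements of a field.

\subsection{Lax pair}

Let $\Lambda$ be the shift $n\mapsto n+1$. Consider the difference operators
\[
A=\frac{t_{n+c}}{t_{n+a+c}}\Lambda^a,\qquad C=\frac{t_{n+a}}{t_{n+a+c}}\Lambda^c.
\]
Let $W_{i,j}$ be the sum of all products of $i$ factors $A$ and $j$ factors $C$, taken in any order. Put $\mathcal A=A+C$ and
\[
\mathcal B=\beta\frac{t_{n+c}}{t_{n+N}}\Lambda^{N-c}-\alpha\frac{t_{n+a}}{t_{n+N}}\Lambda^{N-a}+\sum\gamma_{p,q}\sum_{j=0}^{q-1}W_{p+q-1-j,j}.
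\]
\begin{theorem}\label{lax}
Let $e_n=L(n)/(t_nt_{n+N})$. Then
\[
[\mathcal A,\mathcal B]=\frac{t_{n+a}t_{n+c}}{t_{n+a+c}t_{n+N}}\left(e_{n+c}-e_{n+a}\right)\Lambda^N.
\]
Thus $\mathcal A$ and $\mathcal B$ commute on every solution of $R_{N,a,c}$. Conversely, if they commute, then (\ref{R}) holds up to a factor of period $c-a$.
\end{theorem}
For the Gale-Robinson recurrence itself, Lax pairs were obtained in \cite{Hone3} by reduction of the Hirota-Miwa equation.

\subsection{Proof of Theorem \ref{lax}}

For a sequence $f_n$ and an operator $X$, write
\[
\langle f_n\rangle=\frac{f_n}{t_{n+N-a}t_{n+N-c}}\Lambda^{N-a-c},\qquad \Phi(X)=CXA-AXC.
\]
Multiplying out, we find
\[
\Phi\langle f_n\rangle=\frac{1}{t_{n+a+c}t_{n+N}}\left(\frac{t_{n+a}f_{n+c}}{t_{n+N+c}}-\frac{t_{n+c}f_{n+a}}{t_{n+N+a}}\right)\Lambda^N.
\]
So it suffices to show that $[\mathcal A,\mathcal B]=\Phi\langle L(n)\rangle$. We compare the coefficients of the parameters.

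For $X=\langle t_{n+c}t_{n+N-c}\rangle$, the operator multiplying $\beta$ in $\mathcal B$ equals both $AX$ and $XA$. Its commutator with $\mathcal A$ is therefore $\Phi(X)$. For $X=\langle t_{n+a}t_{n+N-a}\rangle$, the operator multiplying $\alpha$ equals both $-CX$ and $-XC$, and the commutator is again $\Phi(X)$.

Finally, for $(i,j)\neq(0,0)$ we have
\[
W_{i,j}=AW_{i-1,j}+CW_{i,j-1}=W_{i-1,j}A+W_{i,j-1}C,
\]
where terms with a negative index are zero. Hence
\[
\Big[\mathcal A,\sum_{j=0}^{q-1}W_{p+q-1-j,j}\Big]=CW_{p,q-1}-W_{p,q-1}C=\Phi(W_{p-1,q-1}).
\]
Comparing the first recurrence for $W_{i,j}$ with (\ref{left}), we get by induction
\[
W_{p-1,q-1}=\frac{Z_{p,q}(n)}{t_{s-a}t_{s-c}}\Lambda^{(p-1)a+(q-1)c},\qquad s=n+pa+qc,
\]
for all $p,q\geq1$. For $(p,q)\in\Omega$ this is $\langle Z_{p,q}(n)\rangle$, which completes the proof.

\subsection{An invariant}

Put $N'=N+c-a$ and
\[
S'(n)=\sum\gamma_{p,q}Z_{p-1,q+1}(n),\qquad J(n)=\frac{t_nt_{n+N'}+S'(n)}{t_{n+c}t_{n+N-a}}.
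\]
\begin{proposition}\label{invariant}
On every solution of $R_{N,a,c}$, the quantity
\begin{equation}
H=\sum_{i=0}^{a-1}J(n+i)+\beta\sum_{i=a}^{N-c-1}u_{n+i}
\label{H}
\end{equation}
does not depend on $n$.
\end{proposition}
\begin{proof}
Let $S(n)=\sum\gamma_{p,q}Z_{p,q}(n)$ and $G=\sum\gamma_{p,q}Z_{p,q+1}(n)$. By Lemma \ref{LR},
\begin{align*}
t_{n+a+c}G&=t_{n+c}S'(n+a)+t_{n+a}S(n+c),\\
t_{n+N-a}G&=t_{n+N}S'(n)+t_{n+N'}S(n).
\end{align*}
Use (\ref{R}) to eliminate $S(n+c)$ from the first relation and $S(n)$ from the second. The two results are
\[
\frac{G+\alpha t_{n+a}t_{n+N'}}{t_{n+c}t_{n+N}}=J(n+a)-\beta u_{n+a}=J(n)-\beta u_{n+N-c}.
\]
The second equality says that (\ref{H}) is unchanged under $n\mapsto n+1$.
\end{proof}

\subsection{Proof of Theorem \ref{inclusion}}

Let $a=1$. Multiply (\ref{H}) by $t_{n+c}t_{n+N-1}=t_{n+c}t_{n+N'-c}$ and apply (\ref{Z2}) with $p=N-c-1$. We obtain
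\begin{equation}
t_nt_{n+N'}=Ht_{n+c}t_{n+N'-c}-\beta Z_{N-c-1,2}(n)-\sum\gamma_{p,q}Z_{p-1,q+1}(n).
\label{next}
\end{equation}
Each $Z_{i,j}$ here has $i\geq1$, $j\geq2$ and $i+jc=N'$. If $i\geq2$, it is one of the path sums of $R_{N',1,c}$. If $i=1$, it equals $t_{n+1}t_{n+N'-1}$ by (\ref{Z1}). So (\ref{next}) is $R_{N',1,c}$ with constant coefficients, and the theorem is proved.

\begin{example}
In Svinin's notation, a solution of $R_N$ solves $R_{N+1}$ with $\alpha_0'=H$, with $\alpha'_j=-\alpha_{j-1}$ for $1\leq j\leq g$, and, if $N$ is odd, with $\alpha'_{g+1}=0$. For the Somos-5 sequence $1,1,1,1,1,2,3,5,11,\ldots$ we have $H=6$, so
\[
t_nt_{n+6}=6t_{n+2}t_{n+4}-\frac{t_{n+1}t_{n+4}^2+t_{n+2}^2t_{n+5}}{t_{n+3}}.
\]
\end{example}

\section{The Laurent property}\label{sec3}

\subsection{Formulation for real shifts}

We return to an arbitrary subgroup $\Gamma\subset\mathbb R$. Let $I$ be one of the intervals $[0,N)$ and $(0,N]$. Take the parameters and the $t_m$, $m\in\Gamma\cap I$, to be independent variables, and put
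\[
\mathcal K=\mathbb Z[\alpha,\beta,\gamma_{p,q}],\qquad \mathcal L=\mathcal K[t_m^{\pm1}:m\in\Gamma\cap I].
\]
The ring $\mathcal L$ is a unique factorization domain, even if there are infinitely many variables.

Equation (\ref{R}) contains no subtraction, and $L(n)$ involves only the $t_m$ with $n+a\leq m\leq n+N-a$. So (\ref{R}) defines nonzero elements $t_n$, $n\in\Gamma$, of the field of fractions of $\mathcal L$. The terms indexed by any translate of $I$ are algebraically independent over $\mathcal K$. Indeed, a relation between them would hold on every positive real solution with positive parameters, and such a solution can be prescribed freely on that translate.

Theorem \ref{main} is the case $\Gamma=\mathbb Z$, $I=[0,N)$ of the following statement.
\begin{theorem}\label{real}
Every $t_n$ with $n\in\Gamma\setminus I$ is a prime element of $\mathcal L$, and no two of these primes are associated.
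\end{theorem}

\subsection{Two consequences of the recurrence}

The first identity below will show that $t_s$ divides $D_s$. The second will show that this divisibility is what is needed $N$ steps later, when one has to divide by that term.
\begin{lemma}
Let $s=r+N$. On a solution of $R_{N,a,c}$ we have
\begin{align}
t_{r+a}t_{r+c}\frac{D_s}{t_s}&=t_rt_{r+a+c}t_{s+a-c}t_{s+c-a}\nonumber\\
&\quad+t_{r+c}t_{s+c-a}V(r+a)+t_{r+a}t_{s+a-c}U(r+c),\label{A}\\
t_{s-a}t_{s-c}\frac{D_r}{t_r}&=t_st_{s-a-c}t_{r+a-c}t_{r+c-a}\nonumber\\
&\quad+t_{s-c}t_{r+a-c}V(r+c-a)+t_{s-a}t_{r+c-a}U(r+a-c).\label{B}
\end{align}
\end{lemma}
\begin{proof}
Since $L(n)=t_nt_{n+N}$, identity (\ref{II}) at $n=r+a$ and $n=r+c$ reads
\begin{align*}
t_{s-c}t_{r+a}t_{s+a}&=t_{s+a-c}U(r+a)+t_sV(r+a),\\
t_{s-a}t_{r+c}t_{s+c}&=t_sU(r+c)+t_{s+c-a}V(r+c).
\end{align*}
Multiply these by $t_{r+c}t_{s+c-a}$ and $t_{r+a}t_{s+a-c}$, respectively, and add. The left-hand sides sum to $t_{r+a}t_{r+c}D_s$. On the right we use
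\[
t_{r+c}U(r+a)+t_{r+a}V(r+c)=t_{r+a+c}t_rt_s,
\]
which is (\ref{I}) at $n=r$. Division by $t_s$ gives (\ref{A}).

In the same way, (\ref{I}) at $n=r-a$ and $n=r-c$ reads
\begin{align*}
t_{r+c}t_{r-a}t_{s-a}&=t_{r+c-a}U(r)+t_rV(r+c-a),\\
t_{r+a}t_{r-c}t_{s-c}&=t_rU(r+a-c)+t_{r+a-c}V(r).
\end{align*}
Multiply these by $t_{s-c}t_{r+a-c}$ and $t_{s-a}t_{r+c-a}$, add, and use (\ref{II}) at $n=r$. Division by $t_r$ gives (\ref{B}).
\end{proof}

\subsection{A solution with one zero}

\begin{lemma}\label{nondiv}
If $m,n\in\Gamma$, $m\neq n$ and $m\notin I$, then $t_n/t_m\notin\mathcal L$.
\end{lemma}
\begin{proof}
The number $\delta=c(N-c)-a(N-a)=(c-a)(N-a-c)$ is nonzero. Take
\[
\alpha=\frac{c(N-c)}{\delta},\qquad\beta=-\frac{a(N-a)}{\delta},\qquad\gamma_{p,q}=0,
\]
and let $x$ be a variable. The sequence $t_j=j-x$ satisfies $t_{j+b}t_{j+N-b}=t_jt_{j+N}+b(N-b)$ for every $b$, so it solves (\ref{R}) with these parameters.

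Let $\phi:\mathcal L\to\mathbb R(x)$ be the homomorphism that assigns these values to the parameters and the initial terms. Extend it to the localization of $\mathcal L$ at $\ker\phi$. Induction along the recurrence, in both directions, shows that every $t_j$ is a unit of this localization and that $\phi(t_j)=j-x$. The functions in $\phi(\mathcal L)$ have poles only in $I$, whereas $\phi(t_n/t_m)$ has a pole at $x=m$.
\end{proof}

\subsection{Proof of Theorem \ref{real}}

The reflection $n\mapsto N-n$ preserves the equation and exchanges the two choices of $I$. So it is enough to treat the indices to the right of $I$. We write out the case $I=[0,N)$. In the other case, only the strict and the non-strict inequalities at the endpoints change places.

By Lemma \ref{nondiv}, it suffices to show that $t_s$ is a prime of $\mathcal L$ for all $s\geq N$. We use induction on $k\geq0$. Assume this for $N\leq s<N+ka$, and let
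\[
N+ka\leq s<N+(k+1)a,\qquad r=s-N.
\]

\emph{Step 1: $t_s\in\mathcal L$.} Each $t_m$ with $0\leq m\leq s-a$ is a unit of $\mathcal L$ if $m<N$, and a prime if $m\geq N$. Only these terms occur in $t_s=L(r)/t_r$. So it is enough to fix $v$ with $N\leq v\leq s-a$ and to show that $t_s$ lies in the localization $\mathcal O$ of $\mathcal L$ at the prime $t_v$. By Lemma \ref{nondiv}, every $t_m$ with $0\leq m\leq s-a$ and $m\neq v$ is a unit of $\mathcal O$.

Suppose first that $v>s-a-c$. Then $L(r)\in\mathcal O$ by the last sentence of Lemma \ref{poles}. Also $v\neq r$, because $N>a+c$. Hence $t_s\in\mathcal O$.

Suppose now that $v\leq s-a-c$. Apply (\ref{A}) with $(v-N,v)$ in place of $(r,s)$. All the indices that occur lie between $0$ and $v+c\leq s-a$. The path sums on the right-hand side have ends $v+a-c$ and $v+c-a$. Both are less than $v+a+c$, so these sums lie in $\mathcal O$ by Lemma \ref{poles}. The factors $t_{v-N+a}$ and $t_{v-N+c}$ on the left are units. Therefore
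\[
D_v/t_v\in\mathcal O.
\]
Lemma \ref{poles} now shows that $Z_{p,q}(n)\in\mathcal O$ whenever $n\geq0$ and the end of $Z_{p,q}(n)$ is at most $s$. In particular $L(r)\in\mathcal O$, which settles the case $v\neq r$.

If $v=r$, we use (\ref{B}). Its left-hand side lies in $\mathcal O$. So do $V(r+c-a)$ and $U(r+a-c)$, because $r+a-c\geq0$ and their path sums have ends $s-a$ and $s-c$. The coefficient $t_{s-a-c}t_{r+a-c}t_{r+c-a}$ of $t_s$ is a unit, since its three indices lie in $[0,s-a]$ and differ from $r$. Hence $t_s\in\mathcal O$ in this case too.

\emph{Step 2: $t_s$ is prime.} If $k=0$, then $L(r)/t_r$ involves only initial terms. It has degree one in $\alpha$, and its leading coefficient is a unit, so it is prime.

Let $k\geq1$. Consider the rings
\[
\mathcal L'=\mathcal K[t_m^{\pm1}:a\leq m<N+a],\qquad \mathcal M=\mathcal K[t_m^{\pm1}:0\leq m<N+a].
\]
The shift $t_m\mapsto t_{m+a}$ is an isomorphism from $\mathcal L$ to $\mathcal L'$. Since $t_{s-a}$ is a prime of $\mathcal L$, the term $t_s$ is a prime of $\mathcal L'$. For $0\leq m<a$ we have $t_m=L(m)/t_{m+N}\in\mathcal L'$, so $\mathcal M$ is a localization of $\mathcal L'$. Thus $t_s$ is a prime or a unit of $\mathcal M$.

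On the other hand, $\mathcal M$ is obtained from $\mathcal L$ by inverting the primes $t_m$ with $N\leq m<N+a$. By Lemma \ref{nondiv}, none of them divides $t_s$. So $t_s$ has as many prime factors in $\mathcal L$ as in $\mathcal M$, namely at most one. It is not a unit, since $t_0/t_s\notin\mathcal L$ by the same lemma. This completes the induction, and with it the proofs of Theorems \ref{real} and \ref{main}.

\subsection{Proof of Theorem \ref{growth}}

Let $\Gamma=\mathbb Z$. By symmetry we may assume that $n\geq0$. We use the max-plus behaviour of degrees, as was done for cluster maps in \cite{Fordy}.

Let $y$ be a parameter, an initial term or the inverse of an initial term. For a rational function, let $\deg$ be the order of its pole at $y=\infty$. On quotients of nonzero polynomials with nonnegative coefficients,
\[
\deg(fg)=\deg f+\deg g,\qquad\deg(f+g)=\max(\deg f,\deg g).
\]
All the $t_n$, and all the summands of (\ref{H}), are quotients of this kind. Put $d_n=\deg t_n$.

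Since $a<N-c$, every $\beta u_m$ is a summand of (\ref{H}) for a suitable $n$. By Proposition \ref{invariant}, it follows that $\deg u_m\leq\kappa$, where $\kappa=\deg H-\deg\beta$ does not depend on $m$. In terms of $f_m=d_{m+c-a}-d_m$, this reads
\[
f_{m+c}\leq f_m+\kappa.
\]
Hence $f_m\leq O(m)$ and $d_n\leq O(n^2)$. Since $t_n$ is a Laurent polynomial, these bounds, taken for all choices of $y$, bound all its exponents from both sides.

For the lower bound, take $y=\alpha$. Then (\ref{R}) gives $d_n+d_{n+N}\geq1+d_{n+a}+d_{n+N-a}$. In terms of $h_m=d_{m+a}-d_m$, this reads $h_{m+N-a}\geq h_m+1$. Thus $h_m\geq m/(N-a)-O(1)$, and summation gives $d_n\geq n^2/(2a(N-a))-O(n)$.

\section{Integer sequences}\label{sec4}

Set all the parameters and the initial terms equal to one. By Theorem \ref{main}, the resulting sequence consists of positive integers. Counting paths gives
\[
t_N=2+\sum_{(p,q)\in\Omega}\binom{p+q-2}{p-1}.
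\]
Table \ref{tab} shows the first terms, worked out by hand, for three members of the family with $(a,c)\neq(1,2)$.

\begin{table}[ht]
\caption{The terms $t_N,\ldots,t_{N+6}$}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$R_{8,1,3}$ & 4 & 10 & 25 & 94 & 190 & 601 & 3217\\
\hline
$R_{9,1,3}$ & 5 & 13 & 33 & 161 & 461 & 829 & 5121\\
\hline
$R_{10,2,3}$ & 4 & 4 & 10 & 16 & 40 & 40 & 136\\
\hline
\end{tabular}
\end{table}

\section{Remarks and conjectures}\label{sec5}

\subsection{Equations on the lattice $\mathbb Z^2$}

Fix $p,q\geq2$. Let $c/a$ be irrational, let $N=pa+qc$, and write $t_{i,j}$ for $t_{ia+jc}$. Then (\ref{R}) becomes the partial difference equation
\[
t_{i,j}t_{i+p,j+q}=\alpha t_{i+1,j}t_{i+p-1,j+q}+\beta t_{i,j+1}t_{i+p,j+q-1}+\gamma Z_{p,q}(ia+jc).
\]
By Theorem \ref{real}, it has the Laurent property, with irreducible and pairwise coprime terms, for initial values on the strip $0\leq ia+jc<N$. The diagonal strip $0\leq i+j<p+q$ is covered as well. Indeed, each term is computed from finitely many others. So we may take $\Gamma=\mathbb R$, $a=1$ and an irrational $c>1$ close enough to $1$, and give the point $(i,j)$ the index $i+jc+1/2$.

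For $p=q=2$, with indices measured from $(i,j)$, the equation is
\begin{align*}
t_{0,0}t_{1,1}t_{2,2}&=t_{1,1}\left(\alpha t_{1,0}t_{1,2}+\beta t_{0,1}t_{2,1}\right)\\
&\quad+\gamma\left(t_{1,0}t_{0,2}t_{2,1}+t_{0,1}t_{2,0}t_{1,2}\right).
\end{align*}
When $\alpha=\beta=0$, it says that $\gamma\rho_{0,0}\rho_{1,1}(\rho_{1,0}+\rho_{0,1})=1$. Up to scaling and a reflection of one axis, this is the integrable equation of Mikhailov and Xenitidis \cite{Mikhailov}.

\subsection{Periodic coefficients}

Theorem \ref{real} remains true if $\alpha$ and $\beta$ in (\ref{R}) are replaced by parameters $\alpha_n$ and $\beta_n$ subject only to $\alpha_{n+c}=\alpha_n$ and $\beta_{n+a}=\beta_n$. One uses $\beta_n$ in $U(n)$ and $\alpha_n$ in $V(n)$, and the two periodicity conditions are exactly what (\ref{I}) requires. Shifts and reflections now permute the parameters. The rest of the proof is unchanged.

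\subsection{Positivity}

When all $\gamma_{p,q}$ vanish, $t_n$ counts weighted perfect matchings \cite{Bousquet}, \cite{Speyer}, so its coefficients are nonnegative. In general, identity (\ref{A}) expresses $D_s/t_s$ without subtraction, but solving (\ref{B}) for $t_s$ introduces minus signs. We have not proved the following statement, even for $(a,c)=(1,2)$.
\begin{conjecture}
For every $R_{N,a,c}$, the Laurent polynomials $t_n$ have nonnegative coefficients.
\end{conjecture}

\end{document}
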